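\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\paren#1{\left( #1 \right)}
\def\acc#1{\left\{ #1 \right\}}
\def\scal#1{\langle #1 \rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Long doubled patterns are $2$-avoidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pattern is doubled if each of its variables appears at least twice.
Doubled patterns are known to be $3$-avoidable, and it was expected that only finitely many of them need three letters.
We prove this: every sufficiently long doubled pattern is $2$-avoidable.
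Moreover, the growth rate of the binary words avoiding a doubled pattern tends to $2$ as the length of the pattern tends to infinity.
The proof applies the local lemma to a random word whose letters have a small bias that oscillates at many scales.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\Delta=\acc{A,B,C,\dots}$ be a set of \emph{variables}. The non-empty words over $\Delta$ are called \emph{patterns}.
A non-erasing morphism that sends a pattern $p$ to a factor of a word $w$ is an \emph{occurrence} of $p$ in $w$,
and $w$ \emph{avoids} $p$ if there is no such morphism.
We say that $p$ is \emph{$k$-avoidable} if some infinite word over $k$ letters avoids it.
The least such $k$ is the \emph{avoidability index} $\lambda(p)$.

A pattern is \emph{doubled} if each of its variables appears at least twice.
Ochem~\cite{O16} proved that doubled patterns are $3$-avoidable.
This completed earlier work on patterns with at most $3$ variables~\cite{Cassaigne,O06} and with at least $6$ variables~\cite{BG}.
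So the index of a doubled pattern is $2$ or $3$, and the remaining problem is to tell which.
The index is $3$ for some short patterns, such as $AA$, $AABB$, and $ABAB$.
The question whether there are only finitely many such patterns goes back to~\cite{OP,O16}.

Ochem and Rosenfeld~\cite{OR19} studied a generalization of doubled patterns, the nice formulas,
and showed that those with at most $3$ variables are $3$-avoidable.
They later found infinitely many nice formulas with index $3$, and wrote that they expect doubled patterns to behave differently~\cite{OR21}.
Two partial results point in this direction.
A pattern with $k$ variables and length at least $3\cdot2^{k-1}$ is $2$-avoidable~\cite{BW,OP}, whereas a doubled pattern may have length only $2k$.
Also, Domenech and Ochem~\cite{DO} conjectured that square-free doubled patterns are $2$-avoidable, and verified this up to $4$ variables.

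We answer the question in a strong form.

\begin{theorem}\label{main}
For every $\varepsilon\in(0,1)$, there exists $N_0$ such that every doubled pattern of length at least $N_0$
is avoided by at least $(2-\varepsilon)^n$ binary words of length $n$, for every $n$.
\end{theorem}

By K\"onig's lemma, these patterns are $2$-avoidable.

\begin{corollary}
Up to renaming of the variables, only finitely many doubled patterns have index $3$. All the others have index $2$.
\end{corollary}

In particular, the conjecture of Domenech and Ochem has at most finitely many counterexamples.
The value of $N_0$ given by the proof is huge, and we do not determine the list of doubled patterns with index $3$.

Let us explain why two letters are harder than three.
Suppose that $p$ has $k$ variables, each appearing exactly twice.
In a uniform random ternary word, the expected number of occurrences of $p$ starting at a given position is
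$(\sum_{\ell\ge1}3^\ell9^{-\ell})^k=2^{-k}$. In a uniform random binary word, it is $(\sum_{\ell\ge1}2^\ell4^{-\ell})^k=1$, however large $k$ is.
Giving the same bias to all the letters only increases this number.

We use a small bias $\pm\beta$ that is constant on long intervals.
If the two copies of a variable receive biases with product $t$, then this variable contributes a factor $\frac{1+t}{1-t}$.
So the product is still $1$ when both signs of $t$ are equally frequent.
However, in an occurrence, each copy of a variable inherits the bias of the other copy.
This creates an excess of equal consecutive letters. Words with such an excess are exponentially rare and can be discarded.
The main difficulty is that an occurrence may stretch the pattern so as to make the biases agree.
We overcome it by spreading the bias over many scales, since a stretching is almost linear at most scales.

The use of the local lemma to construct words goes back to Beck~\cite{Beck}.
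Our treatment of stretching is an energy increment argument, as in the regularity lemma for words of Axenovich, Person, and Puzynina~\cite{APP}.
Words oscillating at well separated scales were used by Bukh and Ma~\cite{BM} to prevent long common subsequences.
We also use the Doob decomposition and the dyadic argument of Rademacher and Menshov.

In Section~\ref{sec:random}, we reduce Theorem~\ref{main} to an estimate on a random word.
In Section~\ref{sec:close}, we prove this estimate when many variables have their two copies close to each other.
In Section~\ref{sec:bias}, we construct the bias.
In Section~\ref{sec:far}, we use it to handle the remaining patterns.

\section{Occurrences in a random word}\label{sec:random}

The binary alphabet is $\acc{-1,1}$ and the letters of a word are indexed by $\mathbb{N}=\acc{0,1,\dots}$.
A \emph{block} of length $R$ is an interval of integers of the form $[tR,(t+1)R)$.
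We write $[N]=\acc{1,\dots,N}$. Logarithms are natural, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

Let $p=p_1\cdots p_N$ be doubled. Since every integer at least $2$ is a sum of $2$'s and $3$'s,
we can split the variables of $p$ into new variables that appear two or three times.
A word avoiding the new pattern avoids $p$.
So we assume from now on that every variable $v$ appears $k_v\in\acc{2,3}$ times.

Given a random word $\sigma=\sigma_0\sigma_1\cdots$ and an interval $X$,
let $O_X$ be the event that the factor of $\sigma$ on $X$ is the image of $p$ by a non-erasing morphism.
This event is empty if $|X|<N$.

\begin{theorem}\label{source}
For every sufficiently small $\beta>0$, there exist $c>0$, $R$, and $N_1$ with the following property.
For every $p$ as above with $N\ge N_1$, there is a random binary word $\sigma$ such that
\begin{enumerate}[(i)]
\item the factors of $\sigma$ on the blocks of length $R$ are independent,
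\item every word of length $n$ is a prefix of $\sigma$ with probability at most $\paren{\frac{1+\beta}2}^n$,
\item $\Pr(O_X)\le e^{-c|X|}$ for every interval $X$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{source}]
Choose $\beta$ small enough that $2e^{-2\beta}/(1+\beta)\ge2-\varepsilon$. Let $N\ge N_1$ be so large that
$$\omega=\sum_{t\ge N}(1+2R+t)e^{-ct/2}\le\min\paren{\tfrac c4,\beta}.$$
Consider the events $O_X$ with $X\subseteq[0,n)$ and $|X|\ge N$, and put $a_X=e^{-c|X|/2}$.
Write $Y\sim X$ if $Y\ne X$ and some block of length $R$ meets both $X$ and $Y$. By (i), this defines a dependency graph.
The local lemma~\cite[Lemma 5.1.1]{AS} states that if $\Pr(O_X)\le a_X\prod_{Y\sim X}(1-a_Y)$ for every $X$,
then no event $O_X$ holds with probability at least $\prod_X(1-a_X)$.

At most $|X|+2R+t$ intervals $Y$ of length $t$ satisfy $Y\sim X$. Since $1-a\ge e^{-2a}$ for $0\le a\le\frac12$, we have
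$\prod_{Y\sim X}(1-a_Y)\ge e^{-2\omega|X|}\ge e^{-c|X|/2}$. So the hypothesis follows from (iii).
Thus, the prefix of length $n$ of $\sigma$ avoids $p$ with probability at least $e^{-2\omega n}\ge e^{-2\beta n}$, and we conclude by (ii).
\end{proof}

We now set up the tools for Theorem~\ref{source}.
The first one is the bounded differences inequality~\cite{McD}.
If $F$ is a function of independent random variables, and changing the $t$-th one changes $F$ by at most $a_t$, then for $y\ge0$,
\begin{equation}\label{bd}
\E\,e^{-F}\le\exp\Big(-\E F+\tfrac18\sum_ta_t^2\Big),\qquad
\Pr(F-\E F>y)\le\exp\Big(-\frac{2y^2}{\sum_ta_t^2}\Big).
\end{equation}

Given $b:\mathbb{N}\to[-\beta,\beta]$, the random word with \emph{bias} $b$ has independent letters with $\E\sigma_x=b(x)$.
Fix an interval $X$ of length $n$. A \emph{length vector} $\ell$ gives a length $\ell_v\ge1$ to every variable, with $\sum_vk_v\ell_v=n$.
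We write $\ell_i$ for $\ell_{p_i}$. A length vector cuts $X$ into consecutive intervals $X_1,\dots,X_N$ with $|X_i|=\ell_i$.
For every $v$ and every $t\le\ell_v$, the $t$-th elements of the intervals $X_i$ with $p_i=v$ form a \emph{class}.
Let $A_\ell$ be the event that $\sigma$ is constant on every class, so that $O_X=\bigcup_\ell A_\ell$.

The word $\sigma$ is constant on a class $K$ with probability at most $2\paren{\frac{1+\beta}2}^{|K|}$.
If $K=\acc{x,y}$, this probability is exactly $\frac{1+b(x)b(y)}2$.
Conditionally on $A_\ell$, the letters of distinct classes are independent.
For every set $\mathcal{L}$ of length vectors, every function $F$ of $\sigma$, and every $y$, we have
\begin{equation}\label{test}
\Pr\Big(\bigcup_{\ell\in\mathcal{L}}A_\ell\Big)\le\Pr(F>y)+e^y\sum_{\ell\in\mathcal{L}}\Pr(A_\ell)\,\E\big[e^{-F}\mid A_\ell\big].
\end{equation}

\begin{lemma}\label{long}
If $\beta\le\frac1{100}$ and $n\ge3N$, then $\Pr(O_X)\le0.99^n$ for every bias $b$.
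\end{lemma}

\begin{proof}
We have
$$\Pr(A_\ell)\le\paren{\tfrac{1+\beta}2}^n\prod_v2^{\ell_v}=\paren{\tfrac{\sqrt3(1+\beta)}2}^n\prod_v\paren{2\cdot3^{-k_v/2}}^{\ell_v}.$$
Since $2\cdot3^{-k_v/2}\le\frac23$ and there are at most $N/2$ variables, the sum over $\ell$ of the last product is at most $2^{N/2}\le2^{n/6}$.
Finally, $\frac{\sqrt3}2\cdot1.01\cdot2^{1/6}<0.99$.
\end{proof}

So it remains to bound $\Pr(O_X)$ for $N\le n\le3N$.

\section{Patterns with many close variables}\label{sec:close}

A variable is \emph{$R$-close} if it appears exactly twice in $p$, at distance at most $R$.
If there are many such variables, then the uniform random word is enough.

\begin{lemma}\label{close}
For every $\eta\in(0,1)$ and $R\ge1$, there exists $c>0$ such that the following holds for large $N$.
If at least $\eta N$ variables are $R$-close, $b=0$, and $N\le n\le3N$, then $\Pr(O_X)\le e^{-cN}$.
\end{lemma}

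\begin{proof}
For some $d\le R$, at least $\eta N/R$ indices $i$ satisfy $p_i=p_{i+d}$.
For such an index, let $S_i=\acc{p_i,\dots,p_{i+d-1}}$. A variable lies in at most $3R$ of these sets.
So we can greedily choose a set $I$ of at least $\eta N/(3R^3)$ such indices whose sets $S_i$ are pairwise disjoint.
Let $Y(\ell)$ be the number of $i\in I$ such that every variable of $S_i$ has length $1$.
Each of these indices gives two positions at distance $d$ in the same class.

Put $\gamma=\eta2^{-R-1}/(168R^3)$ and $F=\gamma\sum_{x,x+d\in X}\sigma_x\sigma_{x+d}$.
Given $A_\ell$, every product $\sigma_x\sigma_{x+d}$ has mean $0$ or $1$, so that $\E[F\mid A_\ell]\ge\gamma Y(\ell)$.
There are at most $3N/2$ classes, and changing the letter of one class changes $F$ by at most $12\gamma$.
By~\eqref{bd},
$$\E[e^{-F}\mid A_\ell]\le\exp\paren{-\gamma Y(\ell)+27\gamma^2N}.$$

We have $\Pr(A_\ell)\le\prod_v2^{-\ell_v}$, and the right-hand side is the law of independent geometric lengths.
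Under this law, $Y$ is a sum of $|I|$ independent indicators with mean at least $2^{-R}$. Hence
$$\sum_\ell\Pr(A_\ell)e^{-\gamma Y(\ell)}\le\paren{1-2^{-R}(1-e^{-\gamma})}^{|I|}\le e^{-\gamma2^{-R-1}|I|}\le e^{-56\gamma^2N}.$$
Without conditioning, $\E F=0$ and changing a letter changes $F$ by at most $4\gamma$, so $\Pr(F>\gamma^2N)\le e^{-\gamma^2N/24}$.
Then~\eqref{test} with $y=\gamma^2N$ gives $\Pr(O_X)\le e^{-\gamma^2N/24}+e^{-28\gamma^2N}$.
\end{proof}

\section{A bias that oscillates at many scales}\label{sec:bias}

The construction depends on an integer $\Lambda\ge2$ and on a multiple $B$ of $2\Lambda$. We put
$$q=\Lambda^2,\quad J=100q^2,\quad L_j=B^{2(J+1-j)}\text{ for }0\le j\le J,\quad R=L_0,\quad L=L_J/2.$$
For $1\le j\le J$, the blocks of length $\Lambda L_j$, $L_j$, and $L_j/2$ are respectively called \emph{$j$-groups}, \emph{$j$-cells}, and \emph{$j$-halves}.
Consider the partitions of $\mathbb{N}$ into blocks of length $R$, $1$-groups, $1$-cells, $1$-halves, $2$-groups, and so on.
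Each of them refines the previous one. The $J$-halves, which have length $L$, are called \emph{atoms}.

Every cell $I$ of every level receives an independent uniform sign $s_I\in\acc{-1,1}$.
We define $\tau_0=0$ and $\tau_j=\tau_{j-1}+d_j$, where $d_j$ is given on a $j$-cell $I$ as follows.
\begin{itemize}
\item If $|\tau_{j-1}|<1$ on $I$, then $d_j=s_I/q$ on the left half of $I$ and $d_j=-s_I/q$ on the right half.
\item Otherwise, $d_j=0$ on $I$.
\end{itemize}
By induction, $\tau_j$ is constant on $j$-halves and takes its values in $\frac1q\mathbb{Z}\cap[-1,1]$. We set $\tau=\tau_J$.
On a $1$-cell, the functions $d_j$ are pairwise orthogonal, and $\sum_jd_j(x)^2=100$ whenever $|\tau(x)|<1$.
Since $\tau^2\le1$, we obtain for every choice of the signs that
\begin{equation}\label{full}
|\tau|=1\text{ on at least }99\%\text{ of every $1$-cell.}
\end{equation}

Let $W$ be a union of consecutive blocks of length $R$, with $|W|\le4N$.
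A \emph{placement} is an increasing map $\phi:[N]\to W$. For an interval $I$, we write $N_I=|\phi^{-1}(I)|$.
The \emph{shape} of $\phi$ is the list of the numbers $N_A$ for the atoms $A\subseteq W$.
We define the following quantities.
\begin{itemize}
\item The function $u$ equals $1-2N_A/L$ on the atom $A$, and $V=\sum_{x\in W}u(x)^2\le4N$.
So $V$ measures how far $\phi$ is from having density $\frac12$ everywhere.
\item On a $j$-cell $I$, the function $\delta_j$ equals the average of $d_j\circ\phi$ over $\phi^{-1}(I)$, or $0$ if $N_I=0$.
\item The \emph{drift} is $\delta=\sum_j\delta_j$, and $\bar\delta=\max(-1,\min(1,\delta))$.
\end{itemize}
These functions are constant on atoms, and they depend only on the signs and on the shape.
We use the standard scalar product and Euclidean norm on $\mathbb{R}^N$.

\begin{lemma}\label{drift}
We have $\sum_j\|\delta_j\circ\phi\|^2\le V/q^2$ and $\|\delta\circ\phi\|^2\le100V$.
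\end{lemma}

\begin{proof}
The function $\psi(\rho)=\rho\log(2\rho)-\rho+\frac12$ is convex on $[0,1]$ and satisfies $0\le\psi(\rho)\le\frac12(1-2\rho)^2$.
Define the energy of a partition of $W$ as $\sum_I|I|\,\psi(N_I/|I|)$, where $I$ ranges over the parts.
The energy is non-negative, does not decrease under refinement, and is at most $V/2$ for the partition into atoms.

Suppose that the halves of a $j$-cell $I$ contain $\frac{1+y}2N_I$ and $\frac{1-y}2N_I$ values of $\phi$. Then $|\delta_j|\le|y|/q$ on $I$.
Splitting $I$ into its halves increases the energy by
$$\tfrac12N_I\big((1+y)\log(1+y)+(1-y)\log(1-y)\big)\ge\tfrac12N_Iy^2.$$
Summing over all cells of all levels gives the first inequality. The second one follows by Cauchy--Schwarz, since $J=100q^2$.
\end{proof}

The next lemma says that, apart from the drift, no placement can correlate the values of $\tau$ along a prescribed set of distant pairs.
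An $N\times N$ matrix $P$ is \emph{admissible} if it is symmetric, with non-negative entries and row sums at most $1$.
Its operator norm is then at most $1$. We write $\nu(P)=\sum_{|i-i'|\le R}P_{ii'}$.

\begin{lemma}\label{decor}
Let $\eta>0$. If $\Lambda$ is large in terms of $\eta$, and $B$ is large in terms of $\Lambda$,
then there exists $c>0$ such that the following holds for large $N$.
For every $W$ as above and every admissible $P$, with probability at least $1-e^{-cN}$, all placements $\phi$ satisfy
\begin{align}
\scal{f-2r,Pf}&\le\eta N+100\nu(P)+300V,\label{upper}\\
\scal{f,Pf}&\ge-\eta N-110\sqrt{VN},\label{lower}
\end{align}
where $f=\tau\circ\phi$ and $r=\bar\delta\circ\phi$.
\end{lemma}

\begin{proof}
Put $m_j=(d_j-\delta_j)\circ\phi$ and $m=\sum_jm_j=f-\delta\circ\phi$.
The vector $m_j$ is constant on the preimage of every $j$-half and sums to zero on the preimage of every $j$-cell.
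So the $m_j$ are pairwise orthogonal. Moreover, $\|m_j\|^2\le\|d_j\circ\phi\|^2\le N/q^2$, which gives $\sum_j\|m_j\|^2\le100N$.
We will show that, with the required probability, all placements satisfy
\begin{equation}\label{goal}
-\eta N\le\scal{m,Pm}\le\eta N+100\nu(P).
\end{equation}

Let us check that this is sufficient. Write $\tilde r=\delta\circ\phi$. Then
$$\scal{f-2r,Pf}=\scal{m,Pm}-\scal{\tilde r,P\tilde r}+2\scal{\tilde r-r,Pf}.$$
The entries of $Pf$ lie in $[-1,1]$ and $|\tilde r_i-r_i|\le\tilde r_i^2$. So Lemma~\ref{drift} gives~\eqref{upper}.
Also, $\scal{f,Pf}=\scal{m,Pm}+\scal{\tilde r,P(f+m)}$ and $\|f+m\|\le11\sqrt N$, which gives~\eqref{lower}.

To prove~\eqref{goal}, we put $g_j=P(m_1+\dots+m_{j-1})$, so that $\|g_j\|\le10\sqrt N$ and
\begin{equation}\label{split}
\scal{m,Pm}=\sum_j\scal{m_j,Pm_j}+2\sum_j\scal{m_j,g_j}.
\end{equation}

\medskip\noindent\emph{Step 1: separating the scales.}
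For $0\le j\le J$, cut $[N]$ into consecutive intervals of length $L_j/B$, the last one being possibly shorter.
Let $\Pi_j$ be the operator that averages a vector over each of these intervals.
The operators $D_j=\Pi_j-\Pi_{j-1}$ are orthogonal projections onto pairwise orthogonal subspaces, and they do not depend on $\phi$.

The entries of $m_j$ lie in $[-1,1]$ and change value at most $8N/L_j$ times. So $\Pi_jm_j$ and $m_j$ differ in at most $8N/B$ entries.
The preimage of a $j$-cell is an interval of length at most $L_j$, so the sum of $m_j$ over any interval is at most $2L_j$ in absolute value.
Thus, the entries of $\Pi_{j-1}m_j$ are at most $2/B$ in absolute value, except for at most $R$ of them.
For large $N$, we get $\|m_j-D_jm_j\|^2=O(N/B)$, and therefore
\begin{equation}\label{band}
\scal{m_j,g_j}=\scal{m_j,D_jg_j}+O(N/\sqrt B).
\end{equation}

Consider the dyadic intervals $Z=\acc{t2^s+1,\dots,(t+1)2^s}\subseteq[J]$ and put $m_Z=\sum_{j\in Z}m_j$. Let $h=1+\lfloor\log_2J\rfloor$.
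Every set $[j-1]$ is a disjoint union of at most $h$ dyadic intervals, and every index lies in at most $h$ dyadic intervals. Hence
\begin{equation}\label{rm}
\sum_j\|D_jg_j\|^2\le h\sum_Z\sum_j\|D_jPm_Z\|^2\le h\sum_Z\|m_Z\|^2\le100h^2N.
\end{equation}

\medskip\noindent\emph{Step 2: approximating the placement.}
Let $\kappa(x)$ be the number of $i$ such that $\phi(i)<x$. So $\phi(i)\in[x,x')$ if and only if $\kappa(x)<i\le\kappa(x')$.
Fix a level $j$. We define $\hat\kappa_j$ by rounding $\kappa$ up to a multiple of $L_j/\Lambda$ at the endpoints of the $j$-groups,
and by interpolating linearly in between.
Over a $j$-group, $\hat\kappa_j$ increases by a multiple of $L_j/\Lambda$ between $0$ and $\Lambda L_j$.
So the number of possible functions $\hat\kappa_j$ is at most
\begin{equation}\label{count}
(\Lambda^2+1)^{4N/(\Lambda L_j)}.
\end{equation}
We \emph{assign} $i\in[N]$ to the $j$-half $[x,x')$ such that $\hat\kappa_j(x)<i\le\hat\kappa_j(x')$.
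At most $L_j$ indices are assigned to each $j$-cell.
Let $\hat m_j(i)$ be the value of $d_j$ on the half to which $i$ is assigned.
We say that $i$ is \emph{misplaced} if this half does not contain $\phi(i)$, and we let $M_j$ be the number of misplaced indices.

For $y\in W$, let $\rho_j(y)$ and $\rho'_j(y)$ be the densities of $\phi([N])$ in the $j$-half and in the $j$-group containing $y$.
If $x$ is the left endpoint of a $j$-half in the $j$-group $G$, then
$$|\kappa(x)-\hat\kappa_j(x)|\le L_j/\Lambda+\sum_{y\in G}|\rho_j(y)-\rho'_j(y)|.$$
Now $M_j$ is at most the sum of $|\kappa(x)-\hat\kappa_j(x)|+1$ over these endpoints.
There are at most $8N/L_j$ of them, with $2\Lambda$ in each group. Thus,
$$M_j\le16N/\Lambda+2\Lambda\sum_{y\in W}|\rho_j(y)-\rho'_j(y)|.$$
The functions $\rho_j-\rho'_j$ are the projections of the indicator of $\phi([N])$ onto pairwise orthogonal subspaces.
So $\sum_j\sum_y(\rho_j(y)-\rho'_j(y))^2\le N$, and Cauchy--Schwarz gives
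\begin{equation}\label{misplaced}
\sum_jM_j\le16JN/\Lambda+4\Lambda\sqrt JN=O(q^2N/\Lambda).
\end{equation}
Since $\|m_j-\hat m_j\|\le\|\delta_j\circ\phi\|+2\sqrt{M_j}/q$, we deduce from Lemma~\ref{drift} that
\begin{equation}\label{approx}
\sum_j\|m_j-\hat m_j\|^2=O(N/\Lambda).
\end{equation}

\medskip\noindent\emph{Step 3: the union bound.}
Fix $j$ and condition on the signs of the levels smaller than $j$.
We have $g_1=0$, and for $j\ge2$ the vector $g_j$ is determined by the numbers $N_I$ for the $(j-1)$-halves $I$.
So there are at most $R^{8N/(B^2L_j)}$ possible vectors $g_j$.
Since $\log R=(2J+2)\log B$, this is at most $e^{N/(\Lambda L_j)}$ for large $B$.
By~\eqref{count}, the number of possible pairs $(g_j,\hat\kappa_j)$ is $\exp\big(O\big(\frac{\log\Lambda}\Lambda\cdot\frac N{L_j}\big)\big)$.

Fix such a pair. Then $\hat m_j(i)=s_Iw_i$, where $I$ is the cell to which $i$ is assigned and $w_i\in[-\frac1q,\frac1q]$ is fixed.
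So $\scal{\hat m_j,D_jg_j}$ is a linear form in the signs of level $j$, and the squares of its coefficients sum to at most $L_j\|D_jg_j\|^2/q^2$.
The quadratic form $\scal{\hat m_j,P\hat m_j}$ has mean
$$\hat S_j=\sum P_{ii'}\,\hat m_j(i)\hat m_j(i'),$$
where the sum is over the pairs $(i,i')$ assigned to the same cell. This sum does not depend on the signs of level $j$.
Changing the sign of a cell to which $a$ indices are assigned changes the quadratic form by at most $4a/q^2$.
The squares of these bounds sum to at most $16L_jN/q^4$.
By~\eqref{bd}, the inequalities
\begin{equation}\label{conc}
|\scal{\hat m_j,D_jg_j}|\le\Lambda^{-1/3}\frac{\sqrt N}q\|D_jg_j\|,\qquad
|\scal{\hat m_j,P\hat m_j}-\hat S_j|\le\Lambda^{-1/3}\frac N{q^2}
\end{equation}
both hold except with probability $4\exp\big(-\Lambda^{-2/3}N/(8L_j)\big)$.
For large $\Lambda$, this beats the number of pairs.
So~\eqref{conc} holds for all levels and all placements, except with probability $4J\exp\big(-\Lambda^{-2/3}N/(16R)\big)$.
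We assume that it does.

\medskip\noindent\emph{Step 4: summing over the levels.}
By~\eqref{rm}, \eqref{approx}, \eqref{conc}, and Cauchy--Schwarz,
$$\sum_j|\scal{m_j,D_jg_j}|\le\sum_j\Big(\Lambda^{-1/3}\frac{\sqrt N}q+\|m_j-\hat m_j\|\Big)\|D_jg_j\|=O\big(N\Lambda^{-1/3}\log\Lambda\big).$$
Next, $\scal{m_j,Pm_j}$ and $\scal{\hat m_j,P\hat m_j}$ differ by at most $2\|m_j-\hat m_j\|\sqrt N/q$.
By~\eqref{approx}, these differences sum to $O(N/\sqrt\Lambda)$. Let
$$S_j=\sum P_{ii'}\,d_j(\phi(i))\,d_j(\phi(i')),$$
where the sum is over the pairs such that $\phi(i)$ and $\phi(i')$ lie in the same $j$-cell.
The sums $S_j$ and $\hat S_j$ differ only in terms with a misplaced index, so $|S_j-\hat S_j|\le4M_j/q^2$.
Using~\eqref{split}, \eqref{band}, \eqref{misplaced}, and~\eqref{conc}, we obtain
$$\scal{m,Pm}=\sum_jS_j+O\big(N\Lambda^{-1/3}\log\Lambda+JN/\sqrt B\big).$$

A pair $(i,i')$ contributes to $S_j$ only if $|i-i'|\le R$, so that $\sum_jS_j\le100\nu(P)$.
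Its contribution is negative only if $\phi(i)$ and $\phi(i')$ lie in different halves of the same $j$-cell, and this happens for at most one $j$.
So $\sum_jS_j\ge-N/q^2$. Choosing $\Lambda$ and then $B$ large enough gives~\eqref{goal}.
\end{proof}

\section{Patterns with few close variables}\label{sec:far}

\begin{proof}[Proof of Theorem~\ref{source}]
Let $\beta$ be smaller than a suitable absolute constant, and put $\eta=\beta^3$.
We choose $\Lambda$ and $B$ as in Lemma~\ref{decor}, with $B$ so large that
$$L\ge\beta^{-5}\qquad\text{and}\qquad(L+1)^{4/L}\le e^{\beta^9}.$$
This defines $R$. We assume that $N$ is large, and in particular that $N\ge R\beta^{-5}$.

If at least $\eta N$ variables are $R$-close, then the uniform random word works by Lemmas~\ref{long} and~\ref{close}.
Otherwise, we draw the signs of Section~\ref{sec:bias} and let $\sigma$ be the random word with bias $b=\beta\tau$.
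Properties (i) and (ii) are clear. By Lemma~\ref{long}, it suffices to show that $\Pr(O_X)\le e^{-cN}$ whenever $N\le|X|\le3N$,
for some $c>0$ depending only on $\beta$.
Let $W$ be the union of the blocks of length $R$ that meet $X$. Then $|W\setminus X|\le2R$ and $|W|\le4N$.

If the variable $p_i$ appears exactly twice, let $i'$ be the index of its other copy. We define two admissible matrices.
\begin{itemize}
\item $P_{ii'}=1$ whenever $i'$ is defined, and the other entries of $P$ are $0$. Since few variables are $R$-close, $\nu(P)\le2\eta N$.
\item $Q$ is the symmetric matrix such that $\scal{x,Qx}=\sum_ix_{i'}x_{(i+1)'}$, where the sum is over the indices $i$ such that $i'$ and $(i+1)'$ are both defined.
\end{itemize}
Except with a probability that is exponentially small in $N$, the conclusion of Lemma~\ref{decor} holds for both $P$ and $Q$.
We fix signs for which it does. From now on, probabilities refer to the letters only.

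A length vector defines the placement $\phi(i)=\min X_i$. There are at most $(L+1)^{4N/L}\le e^{\beta^9N}$ shapes.
So it suffices to show that, for the set $\mathcal{L}$ of length vectors with any given shape,
\begin{equation}\label{target}
\Pr\Big(\bigcup_{\ell\in\mathcal{L}}A_\ell\Big)\le e^{-\Omega(\beta^8N)}.
\end{equation}
We fix the shape. This fixes $V$, the functions $u$ and $\bar\delta$, and the numbers
$$f_i=\tau(\phi(i)),\qquad r_i=\bar\delta(\phi(i)),\qquad u_i=u(\phi(i)).$$
These numbers lie in $[-1,1]$. Since $\phi$ is injective, $\sum_iu_i^2\le V$. By Lemma~\ref{drift}, $\sum_ir_i^2\le100V$.

An index $i$ is \emph{last} if it is the largest index that $\phi$ sends to its atom. This depends only on the shape.
If $i$ is not last, then $X_i$ is contained in one atom.
A variable is \emph{ordinary} if it appears exactly twice and neither of its indices is last. It is \emph{special} otherwise.
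An index $i$ is ordinary or special according to $p_i$, and $\sum^*_i$ denotes a sum over the ordinary indices.
The special variables are the $T$ variables that appear three times and at most $4N/L$ others.
Let $n_s$ be the total length of the intervals $X_i$ with $i$ special.

\medskip\noindent\emph{Step 1: the test.}
Put $\xi_x=\sigma_x-b(x)$ and
$$F=\beta^{5/2}\sum_{x,x+1\in X}\xi_x\xi_{x+1}+\beta\sum_{x\in X}\bar\delta(x)\xi_x.$$
The first sum detects the excess of equal consecutive letters, and the second one will cancel the drift.
We have $\E F=0$, and changing one letter changes $F$ by $O(\beta)$. By~\eqref{bd},
\begin{equation}\label{rare}
\Pr(F>\beta^5N)\le e^{-\Omega(\beta^8N)}.
\end{equation}

Let $\ell\in\mathcal{L}$ and $\mu_x=\E[\xi_x\mid A_\ell]$. We have $\mu_x=O(\beta)$ for every $x$.
If $i$ is ordinary and $x\in X_i$, then
$$\mu_x=\frac{\beta f_i+\beta f_{i'}}{1+\beta^2f_if_{i'}}-\beta f_i=\beta f_{i'}+O(\beta^3).$$
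Given $A_\ell$, two letters are either independent or equal, so $\E[\xi_x\xi_{x+1}\mid A_\ell]\ge\mu_x\mu_{x+1}$.
We distinguish whether $x$ and $x+1$ lie in the same interval $X_i$ or in two consecutive ones.
Using $\beta^4|r_i|\le\beta^2r_i^2+\beta^6$, we obtain
\begin{align*}
\E[F\mid A_\ell]\ge{}&\beta^{9/2}\Big({\sum_i}^*(\ell_i-1)f_{i'}^2+\scal{f,Qf}\Big)+\beta^2{\sum_i}^*\ell_ir_if_{i'}\\
&-O\Big(\beta^6N+\beta^2{\sum_i}^*\ell_ir_i^2+\beta^2n_s\Big).
\end{align*}
Changing the letter of a class $K$ changes $F$ by $O\big(\beta^{5/2}+\beta\sum_{x\in K}|\bar\delta(x)|\big)$. By~\eqref{bd},
$$\log\E[e^{-F}\mid A_\ell]\le-\E[F\mid A_\ell]+O\Big(\beta^5N+\beta^2{\sum_i}^*\ell_ir_i^2+\beta^2n_s\Big).$$

\medskip\noindent\emph{Step 2: summing over the lengths.}
For an ordinary variable $v$ with indices $i$ and $i'$, put $t_v=\beta^2f_if_{i'}$. Then
$$\Pr(A_\ell)\le e^{\beta n_s}\prod_{v\text{ ordinary}}\paren{\frac{1+t_v}2}^{\ell_v}\prod_{v\text{ special}}2^{(1-k_v)\ell_v}.$$
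The number $U=\sum_{x\in X}u(x)$ depends only on the shape, and $U\le\sum^*_i\ell_iu_i+n_s$. Thus,
$$1\le\exp\Big(\beta^{3/2}\Big({\sum_i}^*\ell_iu_i+n_s-U\Big)\Big).$$
Multiplying these two bounds with the bound of Step 1 gives
\begin{equation}\label{product}
\Pr(A_\ell)\,\E[e^{-F}\mid A_\ell]\le e^H\prod_{v\text{ ordinary}}\paren{\frac{(1+t_v)e^{z_v}}2}^{\ell_v}
\prod_{v\text{ special}}\paren{2^{1-k_v}e^{C\beta}}^{\ell_v},
\end{equation}
where $C$ is an absolute constant, $z_v=\zeta_i+\zeta_{i'}$, and
\begin{align*}
\zeta_i&=\beta^{3/2}u_i-\beta^2r_if_{i'}-\beta^{9/2}f_{i'}^2+C\beta^2r_i^2,\\
H&=-\beta^{3/2}U+\beta^{9/2}{\sum_i}^*f_i^2-\beta^{9/2}\scal{f,Qf}+C\beta^5N.
\end{align*}
None of $t_v$, $z_v$, and $H$ depends on $\ell\in\mathcal{L}$.
So we can bound the sum of~\eqref{product} over $\mathcal{L}$ by letting every $\ell_v$ range freely over the positive integers.

A special variable contributes a factor at most $\frac12$ if $k_v=3$, and at most $2$ if $k_v=2$.
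For an ordinary variable, we use the expansion
$$\log\sum_{\ell\ge1}\paren{\frac{(1+t)e^z}2}^\ell=\log\frac{(1+t)e^z}{2-(1+t)e^z}=2t+2z+O\big(|t|^3+|tz|+z^2\big).$$
There is no term in $t^2$, because the value at $z=0$ is $\log\frac{1+t}{1-t}$.
We have $|t_v|\le\beta^2$ and $|\zeta_i|=O(\beta^{3/2}|u_i|+\beta^2|r_i|+\beta^{9/2})$.
Since $\beta^{7/2}|u_i|\le\beta^2u_i^2+\beta^5$ and $\beta^4|r_i|\le\beta^2r_i^2+\beta^6$, we get
$$\beta^2|\zeta_i|+\zeta_i^2=O\big(\beta^2u_i^2+\beta^2r_i^2+\beta^5\big).$$
So the logarithm of the total contribution of the ordinary variables is at most
$${\sum_i}^*\Big(\beta^2(f_i-2r_i)f_{i'}+2\beta^{3/2}u_i-2\beta^{9/2}f_i^2\Big)+O(\beta^2V+\beta^5N).$$

\medskip\noindent\emph{Step 3: the final estimate.}
There are at most $3T+8N/L$ special indices. Including one of them in the sums $\sum^*_i$ changes the total by $O(\beta)$.
For small $\beta$, the resulting error $O(\beta T)$ is compensated by the factor $2^{-T}$.
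The other special variables cost $O(N/L)=O(\beta^5N)$.
An atom $A$ satisfies $2N_A=L(1-u)$, where $u$ is evaluated on $A$. Hence
$$2\sum_{i=1}^Nu_i=\sum_{x\in W}u(x)\big(1-u(x)\big)\le U+2R-V.$$
Let $\Sigma=\sum_{\ell\in\mathcal{L}}\Pr(A_\ell)\,\E[e^{-F}\mid A_\ell]$. Adding $H$ and recalling that $R\le\beta^5N$, we obtain
$$\log\Sigma\le\beta^2\scal{f-2r,Pf}-\beta^{9/2}\scal{f,Qf}-\beta^{3/2}V-\beta^{9/2}\|f\|^2+O(\beta^2V+\beta^5N).$$
By~\eqref{upper} applied to $P$, the first term is at most $O(\beta^2V+\beta^5N)$.
By~\eqref{lower} applied to $Q$, so is the second one, since $\beta^{9/2}\sqrt{VN}\le\beta^2V+\beta^7N$.
By~\eqref{full}, $\|f\|^2\ge N-|W|/100\ge0.96N$. For small $\beta$, this gives
$$\beta^5N+\log\Sigma\le-\beta^{3/2}V-0.96\,\beta^{9/2}N+O(\beta^2V+\beta^5N)\le-\tfrac12\beta^{9/2}N.$$
Together with~\eqref{rare} and~\eqref{test} for $y=\beta^5N$, this proves~\eqref{target}.
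This completes the proof of Theorem~\ref{source}, and thus of Theorem~\ref{main}.
\end{proof}

\end{document}
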